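# The sequential price of anarchy of affine congestion games is asymptotically n/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sequential price of anarchy of $n$-player congestion games with affine latencies: it is $(1/4+o(1))\,n$. The best previous bounds were $\Omega(\sqrt n)$ and $n$. For polynomial latencies of degree $d$ the answer is $(1+o(1))\,n^d/(d+1)^{d+1}$. The lower bound holds for symmetric routing on series-parallel networks. It also holds for symmetric congestion games with a unique subgame perfect equilibrium. So neither favourable tie-breaking nor an adaptive order of play improves the worst case asymptotically.

## 1. Introduction

A *congestion game of degree $d\ge1$* has $n$ players and finitely many resources. Each resource $e$ has a latency $c_e$, a polynomial of degree at most $d$ with nonnegative coefficients. Each player chooses an action, which is one of her allowed sets of resources. She pays the sum of $c_e(x_e)$ over this set, where the load $x_e$ is the number of users of $e$. The social cost is the sum of all payments, and $\mathrm{OPT}>0$ is its minimum. The game is *symmetric* if all players have the same actions.

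The players move one at a time and see all earlier moves. The order is *adaptive* if the identity of the next mover may depend on the history. In a (pure) *subgame perfect equilibrium* (SPE), the mover at every history minimizes her cost, given the strategies of the later players. The *sequential price of anarchy* [10], written $\mathrm{SPoA}_d(n)$, is the supremum over games and SPEs of the social cost divided by OPT.

### Previous results

For affine latencies ($d=1$), the price of anarchy of simultaneous play is $5/2$ [2, 5]. De Jong and Uetz [7] proved $\mathrm{SPoA}_1(2)=3/2$ and $\mathrm{SPoA}_1(3)=1039/488$. Van den Bosse computed $\mathrm{SPoA}_1(4)\approx2.65$ (see [3]).

Correa, de Jong, de Keijzer and Uetz [6] proved $\mathrm{SPoA}_1(n)=\Omega(\sqrt n)$, already for symmetric network routing. To my knowledge this is the best lower bound, and no upper bound asymptotically better than the elementary bound $n$ was known.

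The equilibrium in [6] depends on tie-breaking. Removing ties does restore good behaviour in some classes of congestion games [9]. I know of no earlier superconstant lower bound for affine games with a unique SPE.

### New results

Fix $d\geq 1$ and put $\gamma_d=(d+1)^{-(d+1)}$, so that $\gamma_1=1/4$.

**Theorem 1.** In every $n$-player congestion game of degree $d$, under every fixed or adaptive order, every SPE costs at most $(\gamma_d+o(1))\,n^d\,\mathrm{OPT}$. For $d=1$ the factor is $n/4+O(n^{3/4})$.

**Theorem 2.** There are symmetric routing games on series-parallel networks, with latencies of the form $a_ex^d$, that have an SPE of cost at least $(\gamma_d-o(1))\,n^d\,\mathrm{OPT}$.

**Theorem 3.** There are symmetric congestion games of degree $d$ in which, under every fixed or adaptive order, the SPE is unique and costs at least $(\gamma_d-o(1))\,n^d\,\mathrm{OPT}$.

Hence $\mathrm{SPoA}_d(n)\sim\gamma_dn^d$, and the same holds for the sequential price of stability.

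### Origin of the ideas

The method is related to the work of Chen, Giessler, Mamageishvili, Mihalák and Penna [4] on the makespan of two unrelated machines. Their lower bound recursively amplifies the indifference of the last players into large threats against the first. Their upper bound is an induction over subgames with initial loads. We use an analogous induction for congestion games, and our lower bound resembles theirs in amplifying threats. They also show that an adaptive order achieves the optimum on two machines. Theorem 3 shows that the opposite holds here.

Punishing a player by crowding her path is the mechanism of [6]. Redirecting punishment to the latest deviator is familiar from repeated games [1]. We also use Rosenthal's potential, McNaughton's wrap-around rule, Brier's quadratic scoring rule, and Israeli and Li's idea of using tournaments as bounded time stamps.

## 2. The upper bound

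Normalize $\mathrm{OPT}=1$. Fix an SPE and an optimal profile $(o_j)$ with load vector $x^*$. Put
$$w_j=\sum_{e\in o_j}c_e(1),\qquad v_j=w_j^{1/(d+1)}.$$
Let $a_e$ be the coefficient of $x^d$ in $c_e$, and write $\|z\|=(\sum_ea_ez_e^{d+1})^{1/(d+1)}$. Then $\sum_jw_j\le1$ and $\|x^*\|\le1$. Set
$$Y=\big((d+1)n^d\big)^{1/(d+1)},\qquad E=d\,n^{d-1}(Y+1).$$

Call a history *admissible* if every player $j$ in it chose either her equilibrium action at that point or $o_j$.

**Step 1: the load $y$ of an admissible history satisfies $\|y\|\le Y$.**

The action $o_j$ never costs more than $n^dw_j$. So the equilibrium action of $j$ costs at most $n^dw_j$ in its equilibrium continuation. Latencies are nondecreasing, so in both cases the cost of $j$ immediately after her move is at most $n^dw_j$. Summing these costs gives
$$\frac{\|y\|^{d+1}}{d+1}\le\sum_e\sum_{t=1}^{y_e}c_e(t)\le n^d .$$

**Step 2: induction over subgames.**

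For an admissible history $h$, let $R$ be the set of players yet to move. Let $Z(h)$ be their total cost in the equilibrium continuation. We prove by induction on $|R|$ that
$$Z(h)\le F(R)^{d+1},\qquad\text{where } F(R)=E^{1/(d+1)}+\frac1{d+1}\sum_{j\in R}v_j. \tag{1}$$
This is trivial for $R=\emptyset$.

Let $x$ be the final load in the continuation from $h$. By Step 1, $\|x\|\le Y$. Take $j\in R$. Let $y\le x$ be the load just before her move in this continuation, and let $R_j$ be the set of players remaining after her.

Suppose she plays $o_j$ instead, and let $z$ be the load that $R_j$ then adds. The history after this deviation is admissible, and the players in $R_j$ pay at least $\|z\|^{d+1}$ in total. By induction, $\|z\|\le F(R_j)$.

For $e\in o_j$ we have $y_e+1+z_e\le n$. Apply the mean value theorem to the leading term of $c_e$, and bound the other terms by $n^{d-1}(c_e(1)-a_e)$. This gives
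$$c_e(y_e+1+z_e)\le a_ez_e^d+d\,n^{d-1}\big(a_ex_e+c_e(1)\big).$$
By Hölder's inequality, $\sum_{e\in o_j}a_ez_e^d\le v_j\|z\|^d$. The deviation is not profitable, so the equilibrium cost of $j$ is at most
$$v_jF(R_j)^d+d\,n^{d-1}\Big(w_j+\sum_{e\in o_j}a_ex_e\Big).$$
Integrality of $x^*$ and Hölder's inequality give
$$\sum_{j\in R}\sum_{e\in o_j}a_ex_e\le\sum_ea_e(x_e^*)^dx_e\le\|x^*\|^d\|x\|\le Y.$$
Therefore $Z(h)\le E+\sum_{j\in R}v_jF(R_j)^d$. By convexity,
$$v_jF(R_j)^d\le F(R_j\cup\{j\})^{d+1}-F(R_j)^{d+1}.$$
The sum telescopes and $F(\emptyset)^{d+1}=E$, which proves (1).

Finally, $\sum_jv_j\le n^{d/(d+1)}$. So (1) at the empty history bounds the social cost by
$$\Big(\frac{n^{d/(d+1)}}{d+1}+E^{1/(d+1)}\Big)^{d+1}.$$
Since $E=O(n^{d-1/(d+1)})$, Theorem 1 follows. ∎

## 3. Amplifying a threat

Both lower bounds use the setting of this section. Fix constants $0<\alpha<1/(d+1)$ and $1<\theta<\sqrt2$ with $\theta^3\alpha<1/(d+1)$. Throughout, $n$ is sufficiently large in terms of $d,\alpha,\theta$. Put
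$$K=n^3,\qquad \tau=\lceil n^{1/2}\rceil,\qquad M=\lceil n^{1/3}\rceil,\qquad u=2^d-1 .$$
Let $r$ be the least integer with $\theta^rMu\ge Kn^d$. Then $r=O(\log n)$.

The *chain* consists of $K$ bundles in series. Each bundle has $n$ parallel arcs of latency $x^d$, so every mover can find an unused arc in every bundle. A path $P$ through the chain costs $K$ plus its *path excess* $\sum_{e\in P}(x_e^d-1)$.

Number the players in order of play. For $0\le k\le r$ define the *budgets*
$$b_k(i)=\min\Big\{K\alpha^d\big(n-i-(k+1)\tau\big)_+^d,\ \ \theta^kMu\Big\},$$
where $t_+=\max(t,0)$. Thus $b_k(i)>0$ exactly when $i<n-(k+1)\tau$, and in that case $b_k(i)\ge Mu$. Also $b_0(i)\le Mu$.

The next lemma says that players who accept excess $b_{k-1}$ can impose excess greater than $b_k$ on an earlier player.

**Lemma 4.** Let $1\le k\le r$ and $b_k(i)>0$. Suppose paths are given for players $1,\dots,i'$, where $i\le i'\le i+\tau/2$. Let $P$ be the path of player $i$. Then the players $j>i'$ can be assigned paths so that, in the resulting profile:

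1. each $j>i'$ uses only arcs of $P$ and arcs that nobody else uses;
2. each $j>i'$ has path excess at most $b_{k-1}(j)$;
3. $P$ has path excess at least $\theta b_k(i)$.

*Proof.* Put $B=b_k(i)$ and $T=n-i-(k+1)\tau\ge1$. Let $L\ge 2$ be the least integer with $K(L^d-1)\ge\theta B$. Then $(L-1)^d<1+\theta(\alpha T)^d$, so
$$L-1\le\theta\alpha T+1.$$
Put $\lambda=L^d-1$ and $Q=\lceil\theta B/\lambda\rceil\le K$. We will raise $Q$ arcs of $P$ to load at least $L$.

We have $Q\ge M$. Indeed, if $L=2$ then $Q\ge B/u\geq M$. If $L\ge3$ then $Q\ge K((L-1)^d-1)/\lambda\ge K2^{-d-1}\geq M$.

For $s=1,\dots,T+2$, consider player $j_s=n-k\tau-s$. Then $j_s\ge i+\tau-2>i'$ and
$$b_{k-1}(j_s)\ge(B/\theta)\min(1,s/T)^d.$$
Give her the quota
$$q_s=\Big\lfloor \frac{B}{\theta\lambda}\min(1,s/T)^d\Big\rfloor\le Q.$$
We have $B/(\theta\lambda)>(Q-1)/\theta^2$ and $\sum_{s\le T}(s/T)^d\ge T/(d+1)$. Hence
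$$\frac1Q\sum_sq_s\ \ge\ \frac{1-1/Q}{\theta^2}\Big(\frac T{d+1}+2\Big)-\frac{T+2}Q\ \ge\ \theta\alpha T+1\ \ge\ L-1 .$$
The middle inequality holds for all $T$ once $n$ is large, because $Q\ge M\to\infty$, $\frac1{\theta^2(d+1)}>\theta\alpha$ and $2/\theta^2>1$.

Write down the list of the first $Q$ arcs of $P$, repeated $L-1$ times. Cut it into consecutive, possibly empty, segments of lengths at most $q_s$. Offer segment $s$ to player $j_s$. No segment repeats an arc, so each of the $Q$ arcs is offered to $L-1$ distinct players.

If such an arc has present load $y_e\ge1$, let exactly $(L-y_e)_+$ of these players use it. Complete all paths of the players after $i'$ with private unused arcs.

Each of the $Q$ arcs ends with load at least $L$, and with load exactly $L$ if a new player uses it. So $P$ has excess at least $Q\lambda\ge\theta B$. Player $j_s$ has excess at most $q_s\lambda\le b_{k-1}(j_s)$, and the other new players have excess $0$. ∎

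**Observation 5.** If some player's path has path excess at least $b_r(1)$, then the total cost on the chain is at least $(1-o(1))K(\alpha n)^{d+1}$.

*Proof.* Here $b_r(1)=K(\alpha T)^d$ with $T=n-1-(r+1)\tau=n-o(n)$. The mean of $x_e^d$ along the path is at least $(\alpha T)^d$. By the power mean inequality, the mean of $x_e^{d+1}$ is at least $(\alpha T)^{d+1}$. ∎

Both games below have $\mathrm{OPT}\le(1+o(1))nK$. It therefore suffices to show that the first player has path excess at least $b_r(1)$ in equilibrium. The ratio is then at least $(1-o(1))\alpha^{d+1}n^d$, and we let $\alpha$ tend to $1/(d+1)$.

## 4. Series-parallel networks: proof of Theorem 2

Place a *switch* in series with the chain. It consists of two parallel arcs $e_0,e_1$, where $e_a$ has latency $\kappa(x/n_a)^d$ and
$$n_0=n+1-\tau,\qquad n_1=\tau,\qquad \kappa=nMu=o(K).$$
Disjoint chain paths and switch loads $(n_0-1,n_1)$ give $\mathrm{OPT}\le n(K+\kappa)$.

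For $a\in\{0,1\}$, *rule $a$* says: take $e_a$ if its current load is less than $n_a-1$, and otherwise take the other arc.

Each rule is an SPE of the game on the switch alone. To see this, suppose the later players follow rule $a$, and recall that $n_0+n_1=n+1$.

- If the current load of $e_a$ is less than $n_a-1$, its final load is at most $n_a-1$ whatever the mover does. Then $e_a$ costs her at most $\kappa(1-1/n)=\kappa-Mu$, and the other arc costs her at least $\kappa$.
- Otherwise $e_a$ costs her at least $\kappa$, and the other arc costs her at most $\kappa$.

**The strategies.** Every nonempty history has a mode.

- In *quiet mode $a$*, the mover takes unused chain arcs and follows rule $a$. This mode is never left.
- In a *level-$k$ mode*, $1\le k\le r$, the remaining players take the paths given by an application of Lemma 4 with parameter $k$, and follow rule $0$.

Whatever player 1 does, she starts a level-$r$ mode aimed at her path. Given this, she chooses a best action.

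If player $j$ deviates in a level-$k$ mode, the mode changes as follows.

(i) If $b_{k-1}(j)=0$, enter quiet mode $0$.

(ii) If $b_{k-1}(j)>0$ and $k\ge2$, enter a level-$(k-1)$ mode aimed at her path.

(iii) If $b_{k-1}(j)>0$ and $k=1$, enter quiet mode $a$, where $e_a$ is the switch arc she did not take.

**No deviation is profitable.** In a quiet mode the mover pays the minimum possible amount $K$ on the chain, and her switch choice is optimal.

In cases (i) and (ii) the later players still follow rule $0$, so $j$ gains nothing on the switch. In case (i) her prescribed path excess is $0$. In case (ii) it is at most $b_{k-1}(j)$, while deviating gives at least $\theta b_{k-1}(j)$.

In case (iii) we have $j<n-\tau=n_0-1$, so rule $0$ has prescribed $e_0$ to every player up to and including $j$. Conforming costs $j$ at most
$$K+b_0(j)+\kappa-Mu\le K+\kappa.$$
Before her move, $e_1$ can have been used only by player 1 and the $r-1$ earlier deviators, so its load is at most $r\le n_1-1$. Whichever arc $e_a$ she avoids thus has load at most $n_a-1$, and rule $a$ keeps it so. Her own switch arc then costs at least $\kappa$, and deviating costs at least $K+\kappa$.

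So the strategies form an SPE. In it, player 1 has path excess at least $\theta b_r(1)$. ∎

## 5. A unique equilibrium: proof of Theorem 3

We now replace tie-breaking by strict incentives. The last player will act as a referee: she imposes a small penalty on everyone else unless the earlier moves form an approved multiset. She cannot distinguish different orders of the same moves by their costs. The multiset itself must therefore identify whom to punish.

### 5.1 Moves

Fix a finite tournament in which every set of at most $n$ vertices is beaten by some vertex outside it [8]. One exists because a random tournament on $N$ vertices fails with probability at most $\binom Nn(1-2^{-n})^{N-n}$, which tends to $0$. Call its vertices *colours*.

A *move* consists of:

- a path through the chain;
- a *slot* in $\{1,\dots,n\}$;
- a *fee*, either $0$ or $2u$;
- a colour;
- a *stamp*, which is either $\bot$ or a pair consisting of a level in $\{0,\dots,r\}$ and a multiset of at most $n$ paths.

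A *state* is a multiset of at most $n$ moves, and $w+m$ denotes the state $w$ with the move $m$ added. A colour is *top* in a state if it occurs there and beats every other colour occurring there. A state has at most one top colour.

For $m\in w$, the *excess* $\mathrm{ex}(m,w)$ is the path excess of $m$ in $w$, plus its fee, plus $2u$ if its slot is shared. Since $3^d-1\ge2u$, the excess is $0$, $u$, or an integer at least $2u$. Call $m$ *light* in $w$ in the first two cases and *heavy* in the last. Adding moves never decreases an excess.

### 5.2 Plans

We recursively designate certain states as *bases*. A base $\beta$ of size $i$ has a distinguished move, its *culprit*, and a *level* $k$ with $b_k(i)>0$.

Each base gets one *plan* $p$, a list of new moves $m_{i+1},\dots,m_{n-1}$. The new moves have distinct slots not used in $\beta$. They share one colour, which beats every colour in $\beta$. They share one stamp, consisting of $k$ and the multiset of paths of $\beta$. Their paths and fees are chosen in three steps.

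1. First come two *certificates*, with no fee and with paths of unused arcs.

2. Next come *markers*. To mark a move, add a fee-free move that uses one of its arcs of current load $1$ and otherwise uses unused arcs. Mark each move of $\beta$ other than the culprit until it is heavy. If $k=0$, also mark the culprit until its path excess is at least $2Mu$. An arc of load $1$ exists whenever it is needed, since $K\ge2M$.

3. If $k=0$, the remaining moves have no fee and use unused arcs. If $k\ge1$, take the remaining paths from Lemma 4, with the culprit as player $i$, and discard the path of player $n$, which shares no arc. Among these moves, those $m_j$ with $b_{k-1}(j)>0$ have fee $2u$ and are called *enforcers*. The others come after all enforcers and have no fee and no shared arc.

A *prefix* of $p$ is a state $\beta+m_{i+1}+\dots+m_j$ with $i\le j\le n-1$. The longest prefix is denoted $x_p$.

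The bases are generated in order of increasing size:

- Every one-move state is a base of level $r$, with that move as culprit.
- Let $m_j$ be an enforcer of a level-$k$ plan, and let $z$ be the prefix just before it. For every move $g\ne m_j$, the state $z+g$ is a base of level $k-1$ with culprit $g$. If a state arises in several ways, choose one.

We must check that steps 1 and 2 fit within $\tau/2$ moves. In the prefix $z$, the only possible light moves are the parent plan's culprit, its two certificates and its markers. The first three need at most two marks each, and each old marker needs at most one. So the number of markers on non-culprits grows by at most $6$ per generation. Steps 1 and 2 therefore use at most $2+6r+2M\le\tau/2$ moves.

A marker's shared arc lies on the culprit's path only if $k=0$, so no later move of the plan uses it. Consequently the following hold in $x_p$.

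- **(P1)** The culprit's path excess is at least $\theta b_k(i)$.
- **(P2)** The heavy moves are exactly the base moves and the enforcers.
- **(P3)** An enforcer $m_j$ has excess at most $b_{k-1}(j)+2u<\theta b_{k-1}(j)$.

The strict inequality in (P3) uses $b_{k-1}(j)\ge Mu$.

Let $\mathrm{Cl}(p)$ be the set of states obtained from a prefix of $p$ by deleting any set of moves that are light in $x_p$. By (P2), each such state contains the base. If it also contains a new move, then the plan's colour is top, and deleting the moves of that colour recovers the base.

A nonempty state is *live* if it lies in some $\mathrm{Cl}(p)$, and *dead* otherwise. Let $W$ be the set of all $x_p$. These are exactly the live states of size $n-1$.

**Lemma 6.**

(a) All ways of generating a given base yield the same level and the same culprit path.

(b) The sets $\mathrm{Cl}(p)$ are pairwise disjoint.

(c) If $w$ is dead and $|w|\le n-2$, there is a move $f$ such that $w+f$ is dead and $\mathrm{ex}(f,w+f)=0$.

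*Proof.* (a) One-move bases arise in only one way. Suppose $z+g=z'+g'$ arises from plans $p,p'$ with bases $\beta,\beta'$. At least one of the two certificates of $p$ lies in $z'$, and at least one certificate of $p'$ lies in $z$. If the plans had different colours, each colour would beat the other. So they have the same colour $c$.

A certificate of $p$ lying in $z'$ is then a new move of $p'$, so the stamps agree. Hence the levels agree, and $\beta,\beta'$ have the same multiset of paths.

Counting moves not of colour $c$ shows that $g$ has colour $c$ exactly when $g'$ does. If both do, then $\beta=\beta'$, so $p=p'$, $z=z'$ and $g=g'$. If neither does, then $\beta+g=\beta'+g'$, so $g$ and $g'$ have the same path.

(b) We first show, by induction on size, that no base lies in $\mathrm{Cl}(p')\setminus\{\beta'\}$ for any plan $p'$ with base $\beta'$. This is clear for size one.

Suppose a base $z+g$ does, where $z$ is the prefix before the enforcer $m_j$ of a plan $p$ with base $\beta$, and $g\neq m_j$. The colour $c'$ of $p'$ is top in $z+g$.

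- If $c'$ does not occur in $z$, then $z=\beta'$. So $z$ is a smaller base lying in $\mathrm{Cl}(p)\setminus\{\beta\}$, contrary to induction.
- If $c'$ occurs in $z$, it is top in $z$ and so is the colour of $p$. The certificates of $p$ are then new moves of $p'$, so the stamps agree and $|\beta|=|\beta'|$. The moves of $z+g$ not of colour $c'$ form $\beta'$ and include $\beta$. Thus $p=p'$. But every member of $\mathrm{Cl}(p)$ of size $j$ contains the heavy move $m_j$. So $g=m_j$, a contradiction.

Now let $w\in\mathrm{Cl}(p)\cap\mathrm{Cl}(p')$. If $w$ is a base, it is the base of both plans. Otherwise, deleting its top-coloured moves gives the base of both. In either case $p=p'$.

(c) Give $f$ unused arcs, an unused slot, no fee, the stamp $\bot$, and a colour that beats all colours in $w$.

In a live state other than a base, no top-coloured move has stamp $\bot$. So if $w+f$ is live, it is a base. It has at least two moves, so it has the form $z+g$ with $z$ live and not a base. For the same reason $f\notin z$. Hence $z=w$, contradicting that $w$ is dead. ∎

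### 5.3 The game

Put $\delta=3u/2$ and $\eta=1/(2n)$. A *feature* is a move or the symbol $*$. A *report* is a vector $\rho$ indexed by features, with entries in $\{0,\dots,n-1\}$.

An *action* is either a move alone (a *plain* action) or a move together with a report. Every player has all actions. The features of an action are its move and, if it carries a report, the symbol $*$.

Each action has a *penalty* $\pi$. A plain action has $\pi=0$. An action with report $\rho$ has $\pi=\eta\rho_*$ if the move coordinates of $\rho$ are the multiplicities of a state in $W$. Otherwise it has $\pi=\eta\rho_*+\delta$. The set $\Pi$ of possible penalties lies in $[0,2u]$ and has at most $2n$ elements.

An action uses its chain path and pays its fee. All constant charges are implemented by resources of constant latency. In addition there are four kinds of cost.

**Penalty resources.** For slots $\sigma\ne\sigma'$ and $\pi\in\Pi$ there is a resource of latency $\pi x$. It is used by all actions with slot $\sigma'$, and by all actions with slot $\sigma$ and penalty $\pi$. An action with penalty $\pi$ also pays the constant $2(n-1)(2u-\pi)$.

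Suppose player $i$ is alone in her slot. She pays $2(n-1)\pi_i$ on resources where her slot is $\sigma$. She pays $(n-1)\sum_{\pi\in\Pi}\pi+\sum_{j\ne i}\pi_j$ on those where it is $\sigma'$. Including the constant, her total is
$$C_0+\sum_{j\ne i}\pi_j,\qquad\text{where } C_0=(n-1)\Big(4u+\sum_{\pi\in\Pi}\pi\Big)=O(n^2).$$
This does not depend on her own penalty.

**Slot resources.** Each slot has a resource of latency $\Gamma x$, with $\Gamma=C_0+2un$, used by all actions with that slot.

**A charge for silence.** A plain action pays $\eta/2$.

**Scoring resources.** For each slot $\sigma$, report $\rho$ and feature $\phi$ there is a resource of latency $2\zeta(n-\rho_\phi)x$. It is used by all actions with slot $\sigma$ and report $\rho$, and by all actions that have feature $\phi$ and a slot other than $\sigma$. An action with report $\rho$ also pays $\zeta\sum_\phi(\rho_\phi^2+2\rho_\phi)$. Choose $\zeta>0$ so small that no player's total scoring cost ever exceeds $\eta/10$.

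Let $C=K+\Gamma+C_0=(1+o(1))K$, and let $X$ be the state of all $n$ moves. Then
$$\mathrm{cost}_i\ \ge\ C+\mathrm{ex}(m_i,X)+\sum_{j\ne i}\pi_j+\frac\eta2\,\mathbf 1[i\text{ is plain}], \tag{2}$$
where $m_i$ is the move of player $i$. If she is alone in her slot, the two sides differ by at most $\eta/10$. If she is not, (2) holds because the additional $\Gamma$ covers $C_0$, all the penalties and the slot term $2u$.

Plain fee-free actions with disjoint paths and distinct slots give $\mathrm{OPT}\le(1+o(1))nK$.

**Lemma 7.** After any history of $n-1$ actions, every best response of the last player has excess $0$ and reports the true feature counts of the other players.

*Proof.* An unused slot and a path of unused arcs are available. By (2) and the matching upper bound, every best response has excess $0$ and carries a report.

Fix her move, and let $N_\phi$ be the true counts. The only part of her cost that depends on her report is
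$$\zeta\sum_\phi\Big[2(n-\rho_\phi)(1+N_\phi)+\rho_\phi^2+2\rho_\phi\Big]=\zeta\sum_\phi(\rho_\phi-N_\phi)^2+\text{const}.$$
Its unique minimizer is $\rho=N$. ∎

So the last player changes nobody's excess. Her penalty is $\eta$ times the number of earlier reports, plus $\delta$ if the state of the first $n-1$ moves is dead.

**Lemma 8.** Consider any SPE and any history whose moves form a state $w$ with $1\le|w|\le n-1$. In the continuation, all remaining players except the last are plain. Moreover:

- if $w\in\mathrm{Cl}(p)$, the first $n-1$ moves form $x_p$;
- if $w$ is dead, the first $n-1$ moves form a dead state, and every remaining move has final excess $0$.

*Proof.* We use downward induction on $|w|$. The case $|w|=n-1$ follows from Lemma 7.

Let $|w|\le n-2$. For a move $m$ define
$$V(m)=\begin{cases}\mathrm{ex}(m,x_{p'})&\text{if }w+m\in\mathrm{Cl}(p'),\\ \mathrm{ex}(m,w+m)+\delta&\text{if }w+m\text{ is dead.}\end{cases}$$
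This is well defined by Lemma 6(b), and it is a multiple of $1/2$.

By induction, Lemma 7 and (2), there is a number $C'$, depending only on the history, with the following property. Playing $m$ costs the mover at least $C'+V(m)+\eta/2$ if she is plain, and at least $C'+V(m)+\eta$ if she reports. If she ends up alone in her slot, these bounds are exact to within $\eta/10$.

Let $m$ be her equilibrium move. It follows that $V(m)\le V(m^*)$ for every move $m^*$ that leaves her alone in her slot. We also use a direct consequence of the definition of $\mathrm{Cl}$:
$$w+m\in\mathrm{Cl}(p')\ \text{ and }\ m\text{ light in }x_{p'}\quad\Longrightarrow\quad w\in\mathrm{Cl}(p'). \tag{3}$$

*Case 1: $w$ is dead.* Lemma 6(c) gives $V(m)\le\delta$. If $w+m$ were live, (3) would force $V(m)\ge2u>\delta$. So $w+m$ is dead and $m$ has excess $0$.

*Case 2: $w\in\mathrm{Cl}(p)$, and the first move $m^*$ of $p$ missing from $w$ is light in $x_p$.* Then $w+m^*\in\mathrm{Cl}(p)$, so $V(m)\le u<\delta$. Thus $w+m\in\mathrm{Cl}(p')$ for some $p'$, with $m$ light in $x_{p'}$. By (3) and Lemma 6(b), $p'=p$.

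*Case 3: $w\in\mathrm{Cl}(p)$, and the first missing move is an enforcer $m_j$.* Then $w$ is exactly the prefix before $m_j$. Let $k$ be the level of $p$. By (P3), $V(m_j)<\theta b_{k-1}(j)$.

For any $g\ne m_j$, the state $w+g$ is a base. By Lemma 6(a), it has level $k-1$ and its culprit has the same path as $g$. So $V(g)\ge\theta b_{k-1}(j)$ by (P1). Hence $m=m_j$.

In every case the mover ends up alone in her slot. Since $\eta/2+\eta/10<\eta$, she is plain. The induction hypothesis for $w+m$ completes the proof. ∎

**Proof of Theorem 3.** Whatever the first player does, her move is a base of level $r$. By Lemma 8 and (P1), her path excess is at least $\theta b_r(1)$ in *every* SPE. Observation 5 gives the claimed cost.

To obtain uniqueness, let $\Delta\in(0,1)$ be smaller than every nonzero difference between two cost values of this finite game. Add pairwise distinct constant charges from $(0,\Delta)$ to the actions. Strict preferences are preserved, and no player is ever indifferent between different actions. So the new game has a unique SPE, which is also an SPE of the old game. The optimum increases by at most $n$.

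Finally, the game is symmetric. Every fixed or adaptive order therefore produces the same game tree, up to the names of the movers. ∎

## 6. Scope

The networks of Theorem 2 have $O(n^4)$ arcs, but their bad equilibrium uses ties. The games of Theorem 3 have no ties, but they have exponentially many actions and are not network games. I do not determine the worst case for network games with a unique SPE, or for singleton congestion games. Theorem 1 is an upper bound for both.
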